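\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}{Problem}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ep}{\varepsilon}
\newcommand{\LF}{\mathcal L}
\newcommand{\FF}{\mathcal F}

\title[Self-similar solutions without inverse concavity]{Self-similar solutions to fully nonlinear curvature flows without inverse concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gao, Li and Wang proved that a closed strictly convex solution of $F^\alpha=\langle X,\nu\rangle$ in $\R^{n+1}$ is a round sphere if $\alpha>1$ and $F$ is inverse concave. We prove the same conclusion under a weaker semiconcavity condition. We also prove it with no second order condition on $F$ when $\alpha$ is large in terms of the ellipticity of the dual speed. Our main result is that inverse concavity cannot simply be omitted in any dimension $n\ge5$. For every $n\ge7$ and $\alpha\ge1$, and for $n=5,6$ and $\alpha\ge1$ close to $1$, every speed can be changed in an arbitrarily thin cone around the umbilic ray so that it has a non-round solution.
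\end{abstract}

\maketitle

\section{Introduction}

Huisken showed that the mean curvature flow contracts closed convex hypersurfaces to round points \cite{H84}, and that its closed mean convex self-shrinkers of dimension $n\ge2$ are spheres \cite{H90}. For a general flow $\partial_tX=-F^\alpha\nu$, the hypersurfaces $X:M^n\to\R^{n+1}$ which shrink homothetically are, up to translation and scaling, the solutions of
\begin{equation}\label{ss}
F^\alpha=\langle X,\nu\rangle .
\end{equation}
Here $n\geq 2$, $\nu$ is the outward unit normal, and $F=f(\kappa)$ is a function of the principal curvatures with the following properties.

\begin{condition}\label{c1}
On $\Gamma_+=(0,\infty)^n$, the function $f$ is smooth, positive, symmetric and homogeneous of degree one, and $\partial f/\partial\kappa_i>0$ for all $i$.
\end{condition}

The dual of $f$ is $f_*(r)=1/f(r_1^{-1},\dots,r_n^{-1})$, and $f$ is \emph{inverse concave} if $f_*$ is concave.

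\subsection{Uniqueness of self-similar solutions}

Powers of the Gauss curvature were treated by Choi and Daskalopoulos \cite{CD} and by Brendle, Choi and Daskalopoulos \cite{BCD}. Their method was carried over to $\sigma_k$ by Gao, Li and Ma \cite{GLM}, and to quotients $\sigma_k/\sigma_l$ by Chen and Gao \cite{CG}. For general speeds one has the following theorem, due to McCoy for $\alpha=1$ and to Gao, Li and Wang for $\alpha>1$.

\begin{thm}[\cite{Mc,GLW}]\label{old}
If $f$ satisfies Condition \ref{c1} and is inverse concave, and $\alpha\ge1$, then every closed strictly convex solution of \eqref{ss} is a round sphere.
\end{thm}

Silva Neto \cite{SN} recently showed that the bound $\alpha\ge1$ is optimal, already for $\sigma_k^{1/k}$ with $k<n$. For the flow by $\sigma_k$, Luo, Wei, Zhang and Zhou \cite{LWZZ} reproved the uniqueness and obtained convergence to round points. The hypothesis studied here is the remaining one, inverse concavity.

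Let $G$ be the function on positive definite symmetric matrices defined by $f_*$. Our first result allows $G$ a definite amount of convexity.

\begin{condition}\label{c2}
Let $r$ be positive definite, with largest eigenvalue $r_{\max}$. If a symmetric matrix $B$ vanishes on the eigenspace of $r_{\max}$ and $\dot G(B)=0$, then
\[
\ddot G(B,B)\le\frac2{r_{\max}}\,\dot G(B^2),
\]
where the derivatives are taken at $r$.
\end{condition}

\begin{thm}\label{weak}
If $f$ satisfies Conditions \ref{c1} and \ref{c2}, and $\alpha>1$, then every closed strictly convex solution of \eqref{ss} is a round sphere.
\end{thm}

\begin{rem}
Inverse concavity means $\ddot G\le0$, so it implies Condition \ref{c2}. The converse fails. The convex function $G=\tr r+2|r|$ satisfies Condition \ref{c2}, because $\ddot G(B,B)\le2|B|^2/|r|$ and $\dot G\ge I$. For $n=2$ the condition is empty.
\end{rem}

For high powers, first derivatives of the speed are enough.

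\begin{thm}\label{high}
For $n\ge2$ and $\Lambda\ge1$ there is $\alpha_0(n,\Lambda)$ with the following property. Let $\Gamma$ be $\Gamma_+$ or a cone $\{r\in\Gamma_+:r_{\max}\le Kr_{\min}\}$. Let $f$ satisfy Condition \ref{c1}, with $f(1,\dots,1)=1$ and $\Lambda^{-1}\le\partial f_*/\partial r_i\le\Lambda$ on $\Gamma$. If $\alpha\ge\alpha_0$, then every closed strictly convex solution of \eqref{ss} with principal radii in $\Gamma$ is a round sphere.
\end{thm}

On a cone of the second kind, every speed satisfies such bounds for some $\Lambda$.

\subsection{Non-round self-similar solutions}

Andrews \cite{A10} proved that convex surfaces contract to round points under every degree one speed satisfying Condition \ref{c1}. Together with the theorems above, this suggests the following question.

\begin{prob}\label{prob}
Does Theorem \ref{old} hold under Condition \ref{c1} alone?
\end{prob}

Our main theorem gives a negative answer in every dimension $n\ge5$.

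\begin{thm}\label{main}
There is $\alpha_*>1$ such that the following holds. Suppose that
\[
n\ge7\ \text{ and }\ \alpha\ge1,\qquad\text{or}\qquad n\in\{5,6\}\ \text{ and }\ 1\le\alpha\le\alpha_*.
\]
Let $f_0$ satisfy Condition \ref{c1} and let $\delta>0$. Then there is $f$ satisfying Condition \ref{c1}, with $|f/f_0-1|<\delta$ and with $f=f_0$ wherever $\kappa_{\max}\ge(1+\delta)\kappa_{\min}$, for which \eqref{ss} has a smooth closed strictly convex solution that is not a sphere.
\end{thm}

\begin{rem}
(i) Taking $\alpha=1$ shows that the theorem of \cite{A10} has no analogue in any dimension $n\ge5$.
(ii) Taking for $f_0$ the harmonic mean shows that, for $n\ge7$, the number $\alpha_0$ in Theorem \ref{high} cannot be independent of $\Lambda$.
(iii) We do not settle Problem \ref{prob} for $n=3,4$, or for $n=5,6$ and $\alpha>\alpha_*$. Nor do we decide whether a concave speed can have a non-round solution with $\alpha>1$.
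\end{rem}

\subsection{Outline of the proofs and organization of the paper}

Section \ref{s2} fixes notation. Section \ref{s3} proves Theorem \ref{weak}. We use the test function $W$ of \cite{CD,BCD,GLW}, keep more of the gradient terms, in the spirit of \cite{A07,A10}, and finish with a first order inequality. Section \ref{s4} proves Theorem \ref{high} by Alexandrov reflection of the support function, as in \cite{ChG}. The reflection is made quantitative by a Harnack inequality, as in \cite{CV}.

In Section \ref{s5} we reduce Theorem \ref{main} to a Hessian equation on $\Sp^n$ and solve that equation for odd $n$ by an isoparametric function. The idea of choosing first a function with incomparable Hessians, and then the equation, comes from the work of Nadirashvili and Vl\u adu\c t \cite{NV} on nonclassical solutions. Isoparametric polynomials were used for that purpose in \cite{NTV}. Our isoparametric families exist only for odd $n$. Section \ref{s6} adds a dimension, by placing an odd dimensional solution at the bottom of a thin valley along a slightly bent equator.

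\section{Notations and preliminaries}\label{s2}

Throughout, $p=1/\alpha\in(0,1]$ and $q=1+p$. We write $g,\nabla$ for the metric and connection of the unit sphere. Let $u$ be the support function of $M$. The eigenvalues of the Codazzi tensor $r=\nabla^2u+ug$ are the principal radii, and \eqref{ss} reads
\begin{equation}\label{sup}
G(r)=u^{-p},\qquad u>0,\quad r>0 .
\end{equation}
Conversely, a smooth solution of \eqref{sup} defines a closed strictly convex solution of \eqref{ss}.

Symmetric functions are applied to symmetric tensors through their eigenvalues. By \cite{Gl}, a smooth symmetric function is a smooth function of the elementary symmetric polynomials, and hence of the tensor. At a diagonal matrix, with $G^i=\partial f_*/\partial r_i$, one has (see \cite{A07})
\begin{equation}\label{dd}
\ddot G(B,B)=\sum_{i,j}\frac{\partial^2f_*}{\partial r_i\partial r_j}B_{ii}B_{jj}+2\sum_{i<j}\frac{G^i-G^j}{r_i-r_j}B_{ij}^2,
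\end{equation}
where the quotient is read as a limit if $r_i=r_j$.

For $\mu\in\R^d$, let $\mu_{(1)}\le\dots\le\mu_{(d)}$ be its ordered entries and $\bar\mu$ their mean. We write $\mu+t$ for $\mu+t(1,\dots,1)$.

\begin{defn}
A \emph{shape function} is a symmetric function $N$ on $\R^d$ with $N(\mu+t)=N(\mu)$. An \emph{operator} with constant $c>0$ is a function $E=\bar\mu+N$, where $N$ is a Lipschitz shape function, such that $\partial_iE\ge c$ almost everywhere for all $i$. It is \emph{regular} if $N$ is smooth and has compact support.
\end{defn}

Here and below, supports and neighborhoods in $\R^d$ are taken modulo permutations and $\mu\mapsto\mu+t$. Note that $\sum_i\partial_iE=1$.

\begin{lem}\label{glue}
Let $E$ be an operator with constant $c$, and let $K\subset\R^d$ be compact.
\begin{enumerate}
\item[(i)] $E$ is a uniform limit on $K$ of regular operators with constant $c/2$.
\item[(ii)] If $E$ is smooth near $K$, some regular operator equals $E$ near $K$.
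\item[(iii)] If $E_1$ is a smooth operator defined only near $K$, and $E_1=E$ on $K$, then some regular operator equals $E_1$ near $K$.
\end{enumerate}
\end{lem}

\begin{proof}
We use cutoffs $\chi(t)$ which vary slowly in $\log t$, so that $|t\chi'(t)|$ is as small as we please. Since $N$ grows at most linearly, a large cutoff of this kind makes $\bar\mu+\chi(|\mu-\bar\mu|)N$ an operator with constant $c/2$. Mollifying it gives (i).

For (ii), fix a smooth shape function $\vartheta\in[0,1]$, equal to $1$ near $K$ and compactly supported where $E$ is smooth. Take $\vartheta E+(1-\vartheta)\tilde E$, with $\tilde E$ from (i) close to $E$ on the support of $\vartheta$.

For (iii), note that $|E_1-E|\le C\operatorname{dist}(\cdot,K)$, and apply (ii) to $E+\chi(\operatorname{dist}(\cdot,K))(E_1-E)$.
\end{proof}

\section{Proof of Theorem \ref{weak}}\label{s3}

Here $p<1$. Put
\[
\Phi=\tfrac12|X|^2=\tfrac12(u^2+|\nabla u|^2),\qquad W=ur_{\max}-(1-p)\Phi .
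\]

\begin{lem}\label{umb}
Every maximum point $x_0$ of $W$ is umbilical.
\end{lem}

\begin{proof}
The smooth function $\varphi=(\max W+(1-p)\Phi)/u$ satisfies $r\le\varphi g$. Diagonalize $r$ at $x_0$, with $\varphi=r_1=\dots=r_l>r_{l+1}\ge\dots\ge r_n$. We apply \cite[Lemma 5]{BCD}, whose proof holds for any symmetric tensor, to $-r$. It gives, at $x_0$ and for each $k$,
\begin{equation}\label{bcd}
\nabla_kr_{ij}=\varphi_k\delta_{ij}\quad(i,j\le l),\qquad
\nabla_k\nabla_k\varphi\ge\nabla_k\nabla_kr_{11}+2\sum_{j>l}\frac{(\nabla_kr_{1j})^2}{r_1-r_j}.
\end{equation}
Let $L=\dot G^{ij}\nabla_i\nabla_j$, $\xi=\nabla u/u$ and $d_k=r_1-(1-p)r_k\in(0,r_1]$. From \eqref{sup} and $\Phi_k=r_ku_k$ we obtain
\[
Lu=G-u\sum G^k,\qquad L\Phi=-pGu|\xi|^2+\sum G^kr_k^2-uG,\qquad\varphi_k=-d_k\xi_k .
\]
Together with $\nabla_k\nabla_kr_{11}=\nabla_1\nabla_1r_{kk}+r_1-r_k$, these identities give
\begin{align*}
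L\varphi&=-p(1-p)G|\xi|^2+\frac{1-p}u\sum G^kr_k^2-(1-p)G-\frac{r_1G}u+r_1\sum G^k+2\sum G^kd_k\xi_k^2,\\
Lr_{11}&=p(1+p)G\xi_1^2-(1-p)G-\frac{pr_1G}u+r_1\sum G^k-\ddot G(\nabla_1r,\nabla_1r).
\end{align*}
Thus \eqref{bcd} implies
\begin{equation}\label{key}
0\ge\frac{1-p}u\sum_kG^kr_k(r_1-r_k)+Q,
\end{equation}
where
\[
Q=p(1-p)G|\xi|^2+p(1+p)G\xi_1^2-2\sum_kG^kd_k\xi_k^2-\ddot G(\nabla_1r,\nabla_1r)+2\sum_k\sum_{j>l}\frac{G^k(\nabla_1r_{jk})^2}{r_1-r_j}.
\]
It suffices to prove $Q\ge0$.

By \eqref{bcd} and the Codazzi equations, $\xi_k=0$ and $\nabla_1r_{kj}=0$ for $2\le k\le l<j$. Hence, with $\eta=-p\xi_1=\nabla_1G/G$, we can write
\[
\nabla_1r=\eta r+B+C .
\]
Here $B$ is supported on the indices $j,k>l$ and satisfies $\dot G(B)=0$, and the only entries of $C$ are $C_{1j}=C_{j1}=-d_j\xi_j$ for $j>l$. Homogeneity gives $\ddot G(r,\cdot)=0$. By \eqref{dd}, the coefficient of $\xi_j^2$ in $Q$, for $j>l$, is
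\[
p(1-p)G-2G^jd_j+\frac{2G^jd_j^2}{r_1-r_j}\ge0 .
\]
The explicit terms in $\xi_1^2$ add up to $2p(G-G^1r_1)\xi_1^2\ge\frac2p\eta^2\sum_{j>l}G^jr_j$. By the Cauchy--Schwarz inequality,
\[
\frac{(\eta r_j)^2}{pr_j}+\frac{(B_{jj}+\eta r_j)^2}{r_1-r_j}\ge\frac{B_{jj}^2}{d_j}\ge\frac{B_{jj}^2}{r_1}.
\]
Therefore $Q\ge\frac2{r_1}\sum_{j,k}G^kB_{jk}^2-\ddot G(B,B)$, which is nonnegative by Condition \ref{c2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
Let $Y=\max W-u^{1-p}+(1-p)\Phi$. By compactness there is $c>0$ with
\[
Y\ge u(r_{\max}-G)=u\sum G^k(r_{\max}-r_k)\ge c\,|r-Gg| .
\]
On the other hand $\nabla Y=(1-p)(r-Gg)(\nabla u)$, so $|\nabla Y|\le CY$. Lemma \ref{umb} gives $Y(x_0)=0$, and Gronwall's inequality gives $Y\equiv0$. So $M$ is totally umbilical.
\end{proof}

\section{Proof of Theorem \ref{high}}\label{s4}

In this section $p\le1/2$, and constants depend only on $n$ and $\Lambda$. Evaluating \eqref{sup} at the extrema of $u$ gives $\min u\le1\le\max u$.

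\begin{lem}\label{int}
If $p$ is small, then $\|u^{-p}-1\|_{L^{n+1}(\Sp^n)}\le Cp$.
\end{lem}

\begin{proof}
Euler's identity gives $\Lambda^{-1}u^{-p}\le\tr r\le\Lambda u^{-p}$. In particular $u''\le\Lambda u^{-p}$ along great circles. Multiplying by $u'$ and integrating from the preceding critical point, we get $|\nabla u|^2\le4\Lambda u^{1-p}$. Since $\min u\le1$, it follows that $u\le C$.

Now multiply $\Delta u+nu\ge\Lambda^{-1}u^{-p}$ by $u^{-\gamma}$, where $\gamma=1/(8\Lambda^2)$, and integrate:
\[
\Lambda^{-1}\int u^{-\gamma-p}\le\gamma\int u^{-\gamma-1}|\nabla u|^2+C\le\frac1{2\Lambda}\int u^{-\gamma-p}+C .
\]
So $\int u^{-\gamma}\le C$. For $p\le\gamma/(2n+2)$ the lemma follows from $|u^{-p}-1|\le p|\log u|(1+u^{-p})$.
\end{proof}

We use the boundary Harnack inequality of Sirakov \cite[Theorems 1.2--1.4]{Si}. Let $z\ge0$ solve a uniformly elliptic equation $a^{ij}D_{ij}z=h$ in the half ball $B_2^+$, with $z=0$ on $\{x_n=0\}$. Then
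\[
\sup_{B_1^+}z/x_n\le C\big(\inf_{B_1^+}z/x_n+\|h\|_{L^{n+1}(B_2^+)}\big).
\]

\begin{proof}[Proof of Theorem \ref{high}]
Fix a unit vector $e$, and put $x_e=\langle x,e\rangle$ and $\Sp_+=\{x_e>0\}$. Let $\tilde u$ be the reflection of $u$ in $e^\perp$, and let $w=u-\tilde u$. The matrices with eigenvalues in $\Gamma$ form a convex set, so
\[
a^{ij}(\nabla_i\nabla_jw+wg_{ij})=h:=u^{-p}-\tilde u^{-p},\qquad\Lambda^{-1}g\le a\le\Lambda g .
\]
Let $t_-$ and $t_+$ be the infimum and supremum of $w/x_e$ on $\Sp_+$. The function $z=w-t_-x_e\ge0$ solves the same equation, and $\inf z/x_e=0$.

If $t_->0$, then $h<0$ in $\Sp_+$. The strong maximum principle and Hopf's lemma would then give $\inf z/x_e>0$. Hence $t_-\le0$, and likewise $t_+\ge0$.

Extend $z$ homogeneously of degree one and restrict it to a tangent plane of $\Sp^n$. The equation then has no lower order terms, and the equator becomes a hyperplane. So the boundary and interior Harnack inequalities, applied in a fixed finite family of such charts, give $t_+-t_-\le C\|h\|_{L^{n+1}}$. Consequently
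\begin{equation}\label{har}
\|w\|_{L^\infty}\le C\|u^{-p}-\tilde u^{-p}\|_{L^{n+1}} .
\end{equation}
Any two points of $\Sp^n$ are exchanged by a reflection. By Lemma \ref{int} and \eqref{har}, $\operatorname{osc}u\le Cp$, so $u\ge1/2$ for small $p$. Then $|h|\le4p|w|$, and \eqref{har} gives $\|w\|_{L^\infty}\le Cp\|w\|_{L^\infty}$. For small $p$ we get $w=0$ for every $e$, so $u$ is constant.
\end{proof}

\section{Proof of Theorem \ref{main} in odd dimensions}\label{s5}

\subsection{Reduction to a Hessian equation}

Fix a compact subgroup of $O(n+1)$.

\begin{defn}
A smooth invariant function $v$ on $\Sp^n$ is a \emph{flexible solution} if
\begin{equation}\label{hess}
E(\nabla^2v)+qv=0
\end{equation}
for a regular operator $E$, and there is a nonempty invariant open set $U$ with the following two properties. On $U$, $\nabla^2v$ is not a multiple of $g$. Every smooth invariant function with compact support in $U$ equals $H(\nabla^2v)$ on $\Sp^n$, for some smooth shape function $H$.
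\end{defn}

\begin{prop}\label{red}
If $\Sp^n$ carries a flexible solution with $q=1+1/\alpha$, then the conclusion of Theorem \ref{main} holds for $n$ and $\alpha$.
\end{prop}

\begin{proof}
The operator $\dot E^{ij}\nabla_i\nabla_j+q$ is Fredholm from invariant $C^{2,1/2}$ functions to invariant $C^{1/2}$ functions. Its adjoint is a second order elliptic operator with smooth real coefficients. By unique continuation \cite{Ar}, no nonzero element of the kernel of the adjoint vanishes on $U$. So a complement of the range is spanned by finitely many functions $H_j(\nabla^2v)$, where the $H_j$ are smooth shape functions. We may take them compactly supported.

Write $E=\bar\mu+N$ and $N_\tau=N+\sum\tau_jH_j$. By scaling we may assume $f_0(1,\dots,1)=1$. Let $G_0$ correspond to the dual of $f_0$, and define
\[
G(r)=G_0(r)\exp\big(\eta N_\tau(\eta^{-1}\log r)\big).
\]
This function is symmetric and homogeneous of degree one, and $G/G_0=1+O(\eta)$. It equals $G_0$ unless $r_{\max}/r_{\min}=1+O(\eta)$. In that region, $r_i\partial_i\log G=1/n+\partial_iN_\tau+O(\eta)>0$ for small $\eta$ and $\tau$. So the corresponding $f$ has the required properties.

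For $u=e^{\eta w}$ and $B=\nabla^2w+\eta\,dw\otimes dw$, equation \eqref{sup} becomes
\[
\eta^{-1}\log G_0(g+\eta B)+N_\tau\big(\eta^{-1}\log(g+\eta B)\big)+qw=0 .
\]
The left side is smooth in $(w,\tau,\eta)$ across $\eta=0$. At $(v,0,0)$ it vanishes, and its derivative in $(w,\tau)$ is onto with finite dimensional kernel. The implicit function theorem gives solutions $(w,\tau)\to(v,0)$ as $\eta\to0$, and they are smooth by elliptic regularity. For small $\eta>0$, the tensor $r=u(g+\eta B)$ is positive definite and is not everywhere a multiple of $g$.
\end{proof}

\subsection{Profiles with incomparable Hessians}

Let $m=2k+3$ with $k\ge1$, and identify $\R^{m+1}$ with the $2\times(k+2)$ matrices, on which $O(2)\times O(k+2)$ acts. A point $x\in\Sp^m$ has singular values $\cos\theta$ and $\sin\theta$, where $\theta\in I=[0,\pi/4]$. The orbits form a classical isoparametric family with four principal curvatures. The smooth invariant functions are the smooth functions of
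\[
s=\cos4\theta=1-8\det(xx^T)\in[-1,1].
\]
Put $c_j=\cot(\theta+j\pi/4)$, so that $c_0\ge1\ge c_1\ge0\ge c_2\ge-1\ge c_3$ and $\sum_{j=0}^3c_j=4\cot4\theta$. If $v=v(\theta)$ and $w=v'$, the eigenvalues of $\nabla^2v$ are
\[
\mu[w]=(w',\,c_0w,\,c_1w,\,c_2w,\,c_3w),\quad\text{with multiplicities }1,k,1,k,1 .
\]
For any constant $\tilde q$,
\begin{equation}\label{der}
(\tilde qv+c_jw)'=(\tilde q-1)w+c_j(w'-c_jw).
\end{equation}

\begin{lem}\label{prof}
There is $q_*\in(1,2)$ with the following property. Suppose that
\begin{equation}\label{range}
k\ge2\ \text{ and }\ 1<q\le2,\qquad\text{or}\qquad k=1\ \text{ and }\ q_*\le q\le2 .
\end{equation}
Then there is a smooth $v_0(\theta)$ whose derivative $w_0$ is positive inside $I$ and is a multiple of $\sin4\theta$ near each endpoint, such that for all $\tilde q$ near $q$ the vector $\lambda=\mu[w_0]+\tilde qv_0$ satisfies
\begin{equation}\label{inc}
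\max_i\big(\lambda_{(i)}(\theta)-\lambda_{(i)}(\theta')\big)\ge0\qquad\text{for all }\theta,\theta'\in I .
\end{equation}
\end{lem}

\begin{proof}
\emph{The case $k\ge2$.} Fix a small $\tau>0$. Choose a smooth $\gamma$ with $c_2\le\gamma\le c_1$, equal to $c_1$ on $[0,\tau]$ and to $c_2$ on $[2\tau,\pi/4]$. For small $a>0$ put $b=(1-a)c_2+a\gamma$. Since $b(0)=a$, there is a small $\delta<\tau$ with $b>0$ on $[0,\delta]$. Let $w_0=\exp\int\eta$, where $\eta$ is smooth inside $I$, equals $4\cot4\theta$ near both endpoints, and satisfies
\[
\gamma\le\eta\le4\cot4\theta\ \text{ on }(0,\delta],\qquad\eta=\gamma\ \text{ on }[\delta,\tfrac\pi4-\delta],\qquad\eta\le\gamma\ \text{ on }[\tfrac\pi4-\delta,\tfrac\pi4).
\]
Because $k\ge2$, the vector $\mu=\mu[w_0]$ has
\[
\mu_{(3)}=c_2w_0,\qquad\mu_{(k+2)}=\gamma w_0,\qquad\mu_{(m-1)}=c_0w_0 .
\]
Since $b\eta\ge b\gamma$,
\[
\frac{\big((1-a)\lambda_{(3)}+a\lambda_{(k+2)}\big)'}{w_0}\ge\tilde q+b\gamma+b'\ge\tilde q-1-2\tan2\tau-a\max|\gamma'| .
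\]
This is positive if first $\tau$ and then $a$ is small, which gives \eqref{inc} for $\theta\ge\theta'$. Moreover $\eta\le c_0-2\tan\theta$ everywhere, because $4\cot4\theta=c_0-\tan\theta-2\tan2\theta$. By \eqref{der}, $\lambda_{(m-1)}'\le(\tilde q-3)w_0\le0$. This gives \eqref{inc} for $\theta\le\theta'$.

\emph{The case $k=1$.} Put $T=\pi/8$ and $t=\theta-T$, so that $c_j(-t)=-c_{3-j}(t)$. Fix a nonzero smooth even function $\chi\ge0$ with compact support in $\{0<|t|<T\}$, and solve
\[
v''+(4+\sigma\chi)v=0,\qquad v(0)=0,\quad v'(0)=1 .
\]
Let $w=v'$ and $P_j=\tilde qv+c_jw$. For $\sigma=0$ and $\tilde q=2$ we have $v/w=\frac12\tan2t$ and $P_2(T)=0$. On $[0,T]$, where $0\le c_1\le\sqrt2-1$, we also have
\[
P_0'/w=1-c_0^2-2c_0\tan2t<0,\qquad P_1'/w=1-c_1^2-2c_1\tan2t>0 .
\]
Fix a small $\sigma>0$. The equation $(v/w)'=1+(4+\sigma\chi)(v/w)^2$ shows that now $P_2(T)>0$. Also $c_1w>\sigma\chi v$ on $[0,T)$. So there is $t_1<T$ such that, for all $\tilde q$ near $2$,
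\begin{align*}
&P_0'<0<P_1'\quad\text{and}\quad3v\le w\tan4t&&\text{on }[0,T],\\
&P_2>0\quad\text{and}\quad w'<c_2w&&\text{on }[t_1,T],\\
&P_1+\tilde qv+w'=c_1w+(2\tilde q-4-\sigma\chi)v>0&&\text{on }[0,t_1].
\end{align*}
Since $v\ge tw$ on $[0,T]$, we also have there
\[
P_1+P_2=2\tilde qv-\frac{2w\sin2t}{\cos2t+\cos2T}\ge(2\tilde q-2\sqrt2)\,tw\ge0 .
\]

Now let $w_0=\vartheta w$ and $v_0=\int_0^tw_0$. Here $\vartheta$ is smooth and even, equals $1$ on $[0,T-\delta]$, is nonincreasing and at least $(T-t)/\delta$ on $[T-\delta,T]$, and is a multiple of $\cos(4t)/w$ near $T$. We claim that for small $\delta$ and $0\le t'\le t\le T$:
\begin{enumerate}
\item[(a)] $\lambda_{(5)}(t)\le\lambda_{(5)}(t')$ and $\bar\lambda(t)\le0$;
\item[(b)] if $t'\le t_1$, then $\lambda_{(4)}(t)\ge\lambda_{(4)}(t')\ge-\lambda_{(2)}(t')$;
\item[(c)] if $t'\ge t_1$, then $\lambda_{(3)}(t)\ge\lambda_{(3)}(t')\ge0$.
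\end{enumerate}
Indeed, $w_0'/w_0\le w'/w\le0$ on $[0,T)$. So $\lambda_{(5)}$ and $\lambda_{(4)}$ are $\tilde qv_0+c_jw_0$ with $j=0$ and $j=1$, and on $[t_1,T]$ the entry $\lambda_{(3)}$ is the one with $j=2$. Then \eqref{der} gives (c) and the first part of (a). On $[T-\delta,T]$ we have $\lambda_{(4)}=P_1+O(\delta)>P_1(t_1)$, while on $[0,t_1]$ we have $\lambda_{(2)}\ge\min(P_2,\tilde qv+w')$. This proves (b). Finally $5\bar\lambda=5\tilde qv_0+w_0'-4w_0\tan4t$. This is at most $(5\tilde q-12)v\le0$ on $[0,T-\delta]$, and at most $C-c/\delta$ on $[T-\delta,T]$.

Since $\lambda_{(i)}(-t)=-\lambda_{(6-i)}(t)$, statements (a)--(c) give \eqref{inc} for every pair of points. This holds for $\tilde q$ in an open interval around $2$, and we choose $q_*<2$ in that interval.
\end{proof}

\subsection{A smooth equation}

\begin{prop}\label{odd}
Assume \eqref{range}. There are a regular operator $E$, a smooth invariant function $\phi$ on $\Sp^m$ with $\phi'\ge c\sin4\theta$ for some $c>0$, and a smooth shape function $\hat s$, such that
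\[
E(\nabla^2\phi)+q\phi=0,\qquad\hat s(\nabla^2\phi)=s .
\]
Moreover, $c_1\phi'<\phi''<c_0\phi'$ and $c_1|c_2|<p$ on some closed interval $J$ inside $I$.
\end{prop}

\begin{proof}
\emph{Step 1: a Lipschitz operator.} Take $q_-<q<q_+$ close to $q$, let $\lambda^\pm=\mu[w_0]+q_\pm v_0$, and set
\[
E_\pm(\mu)=\min_{\theta\in I}\max_i\big(\mu_{(i)}-\lambda^\pm_{(i)}(\theta)\big).
\]
These functions are symmetric and nondecreasing, and they commute with adding constants. By \eqref{inc}, $E_\pm(\nabla^2v_0)=-q_\pm v_0$. So the shape function $D=E_--E_+$ satisfies
\begin{equation}\label{inj}
D(\nabla^2v_0)=(q_+-q_-)v_0 .
\end{equation}
For small $c>0$, define a function $H$ of one variable by
\[
H\big((q_+-q_-)v_0\big)=-q_-v_0+\frac{qv_0+c\,\Delta v_0/m}{1-c}.
\]
Since $dv_0/ds\ne0$ on $[-1,1]$, we have $H'\to(q-q_-)/(q_+-q_-)$ uniformly as $c\to0$. So we can extend $H$ to $\R$ with $0\le H'\le1$. Then $E_1=c\bar\mu+(1-c)(E_--H(D))$ is an operator, and $E_1(\nabla^2v_0)+qv_0=0$.

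\emph{Step 2: smoothing.} Let $\mathcal X$ be the space of Lipschitz functions on $I$ vanishing at both endpoints, with norm $\|w\|=\|w'\|_{L^\infty}$. We claim that every operator $E$ satisfies
\begin{equation}\label{ode}
\|w_1-w_2\|\le C\operatorname{osc}\big(E(\mu[w_1])-E(\mu[w_2])\big),\qquad w_1,w_2\in\mathcal X,
\end{equation}
where $C$ depends only on the constant of $E$.

With $z=w_1-w_2$, the difference on the right has the form $h=a(z'+bz)$. Here $1/C\le a\le1$ and $|b|\le C/\sin4\theta$. Also $b\ge-C$ on the left half of $I$ and $b\le C$ on the right half. So $\varrho=\exp\int_{\pi/8}^\theta b$ satisfies $\varrho(\theta')\le C\varrho(\theta)$ whenever $\theta'$ lies between $\theta$ and the nearer endpoint. Integrating $(\varrho z)'=\varrho h/a$ over $I$ shows that $|h|\le\operatorname{osc}h$. Integrating from the nearer endpoint gives $|z|\le C\sin4\theta\operatorname{osc}h$. The equation then bounds $z'$, which proves \eqref{ode}.

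The map $w\mapsto E(\mu[w])$ from $\mathcal X$ to $L^\infty/\R$ is onto. For $E=\bar\mu$ this follows by direct integration. By \eqref{ode} and the contraction principle, surjectivity propagates along $(1-t)\bar\mu+tE$ in steps of fixed size.

Let $E$ be a regular operator from Lemma \ref{glue}(i), within $\delta$ of $E_1$ on the values of $\nabla^2v_0$. We obtain $w\in\mathcal X$ with
\begin{equation}\label{ode2}
E(\mu[w])+qv_0=\text{const},\qquad\|w-w_0\|\le C\delta .
\end{equation}
Let $\phi=\int w$. It is smooth inside $I$, since \eqref{ode2} can be solved for $w'$.

Near $\theta=0$, equation \eqref{ode2} reads $\Xi(w',w/\theta)=\text{const}+O(\theta)$, where both partial derivatives of $\Xi$ lie between positive constants. Choose $\xi$ so that $\Xi(\xi,\xi)$ equals this constant. Then $z=w-\xi\theta$ satisfies $z'+bz=O(\theta)$ with $0\le b\le C/\theta$. Hence $z=O(\theta^2)$ and $z'=O(\theta)$. Since $\theta$ is the distance to the submanifold $\{\theta=0\}$, the function $\phi$ is $C^2$ across that submanifold. The other endpoint is treated in the same way. By elliptic regularity \cite[Lemma 17.16]{GT}, $\phi$ is smooth on $\Sp^m$.

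For small $\delta$, the inequalities for $\phi'$ and $\phi''$ follow from \eqref{ode2}, if $J$ is fixed close to $0$, where $w_0'/w_0=4\cot4\theta$.

\emph{Step 3: recovering $s$.} By \eqref{inj}, the vectors $\mu[w_0](\theta)$ are pairwise distinct modulo permutations and constants. So we may construct $\hat s$ locally near each of them. Recall that the mean and the variance of a group of entries which is separated from the other entries are smooth symmetric functions.

At an interior point, at least three of the four values $c_jw_0$ differ from $w_0'$, say for $j_1<j_2<j_3$. The means of these three groups determine
\[
\frac{c_{j_1}w-c_{j_2}w}{c_{j_2}w-c_{j_3}w}=\text{const}\cdot\frac{\sin(\theta+j_3\pi/4)}{\sin(\theta+j_1\pi/4)},
\]
which has nonzero derivative in $\theta$. A partition of unity therefore gives, over any compact interval inside $I$, a smooth shape function $h_1$ with $h_1(\mu[w])=s$ for all $w$ near $w_0$.

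Near an endpoint, the entries with bounded $c_j$ form a separated group, because $w_0'\ne0$ there. Its variance $h_2$ equals $w^2$ times a smooth positive function of $s$. As a function of $s$, it depends continuously in $C^1$ on $w\in\mathcal X$, and for $w=w_0$ its derivative at the endpoint is nonzero. Write $s=\gamma(h_2)$ for $w=w_0$, and use $\chi(h_2)\gamma(h_2)+(1-\chi(h_2))h_1$, with a cutoff $\chi$ equal to $1$ near $0$.

This produces a smooth compactly supported shape function $h$, independent of $\delta$, such that $h(\nabla^2\phi)\to s$ in $C^1([-1,1])$ as $\delta\to0$. Composing $h$ with the inverse of this function of $s$ gives $\hat s$, with Lipschitz constant bounded independently of $\delta$.

Finally, by \eqref{ode2}, $R(s)=E(\nabla^2\phi)+q\phi$ satisfies $|R'(s)|=q|w-w_0|/(4\sin4\theta)\le C\delta$. Extend $R$ smoothly to $\R$ with such a bound. For small $\delta$, $E-R\circ\hat s$ is a smooth operator, and Lemma \ref{glue}(ii) makes it regular.
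\end{proof}

The function $\phi$ is a flexible solution, since every smooth invariant function is a smooth function of $\hat s(\nabla^2\phi)$. Proposition \ref{red} now proves Theorem \ref{main} for odd $n$, with $\alpha_*=1/(q_*-1)$.

\section{Proof of Theorem \ref{main} in even dimensions}\label{s6}

Let $n=m+1$ and assume \eqref{range}. By Proposition \ref{red}, it remains to prove the following.

\begin{prop}\label{even}
There is a flexible solution on $\Sp^n$.
\end{prop}

\subsection{A second function on the equator}

\begin{lem}\label{psi}
In Proposition \ref{odd}, $E$ can be chosen so that there are a smooth invariant function $\psi$ and a pair $\Pi=(\hat s,\hat\zeta)$ of smooth compactly supported shape functions with
\[
\dot E^{ij}(\nabla^2\phi)\nabla_i\nabla_j\psi+\psi=0,\qquad\Pi(\nabla^2\phi-\zeta\nabla^2\psi)=(s,\zeta)\quad\text{for small }|\zeta| .
\]
\end{lem}

\begin{proof}
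On $J$ choose smooth weights $a_j\ge0$ with
\[
\sum a_j=1,\qquad\sum a_jc_j=0,\qquad\sum a_jc_j^2=p .
\]
This is possible because, under the first two conditions, the last sum is $1$ for weights supported on $j\in\{0,2\}$, and is $c_1|c_2|<p$ for weights supported on $j\in\{1,2\}$. Define $a^*(\theta)\in\R^m$ by dividing $a_j$ equally among the entries $c_j\phi'$ of $\mu^0=\mu[\phi']$, and giving weight zero to $\phi''$. Then $a^*\cdot\mu[w]=0$ for all $w$, and \eqref{der} gives $a^*\cdot(\mu^0)'=-q\phi'$.

Let $\hat\theta=\frac14\arccos\hat s$. Near $\mu^0(J)$ define the smooth symmetric function
\[
E^*(\mu)=-q\phi(\hat\theta)+a^*(\hat\theta)\cdot\big(\mu-\mu^0(\hat\theta)\big).
\]
On the curve $\mu^0$ it equals $E$ and has gradient $a^*$. Take a cutoff $\chi$ supported inside $J$ and equal to $1$ on a subinterval. By Lemma \ref{glue}(iii), for $0\le t<1$ we may replace $E$ near the curve by $E+t\chi(\hat\theta)(E^*-E)$. On invariant functions, this multiplies $L=\dot E^{ij}\nabla_i\nabla_j$ by $1-t\chi$.

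On invariant functions $L$ is a Sturm--Liouville operator with discrete spectrum. The eigenvalues of $-L\psi=\nu\psi/(1-t\chi)$ depend continuously on $t$. Each of them tends to $0$ as $t\to1$, by the min-max principle with test functions supported in $\{\chi=1\}$. Hence one of them equals $1$ for some $t$. This gives $\psi$.

It remains to show that at $\zeta=0$ the map $(s,\zeta)\mapsto\nabla^2\phi-\zeta\nabla^2\psi$, followed by finitely many smooth shape functions, is an injective immersion. It is then an embedding for small $|\zeta|$, and $\Pi$ exists. The function $\hat s$ of Proposition \ref{odd} gives injectivity.

Put $w=\phi'-\zeta\psi'$. At an interior point, the three groups used in Step 3 above, together with the trace, determine $\theta$, $w$ and $w'$. Moreover $(\psi',\psi'')\ne(0,0)$ there, since otherwise also $\psi=0$, and then $\psi\equiv0$.

At an endpoint, $\partial_sh_2\ne0=\partial_\zeta h_2$. The difference of the means of the two separated groups has $\zeta$-derivative $\pm\psi''$. If $\psi''$ vanished at the endpoint, so would $\psi$, by the equation. Integrating the Sturm--Liouville equation from the endpoint would then give $\psi\equiv0$.
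\end{proof}

\subsection{The polar caps}

Write points of $\Sp^n$ as $(\rho x,z)$, with $x\in\Sp^m$ and $\rho=\sqrt{1-z^2}$. The group acts on $x$. From now on $\nabla_x$ and $\Delta_x$ refer to $\Sp^m$. For $\lambda\in\R^n$, let $\check\lambda\in\R^m$ consist of its $m$ smallest entries, let $\operatorname{av}\check\lambda$ be their mean, and put
\[
\beta(\lambda)=\lambda_{(n)}-\operatorname{av}\check\lambda .
\]
For a convex function $V(z)$, the tensor $\nabla^2V+qVg$ has
\[
\check\lambda=(A,\dots,A),\quad\beta=b,\qquad\text{where}\quad A=qV-zV',\quad b=\rho^2V'' .
\]

\begin{lem}\label{zon}
Let $0<z_0<1/2$. There are an even function $V$, smooth for $0<|z|\le1$ and equal to $|z|^q$ for $|z|\le z_0$, and a smooth function $\Theta$ on $[0,\infty)$, such that
\begin{enumerate}
\item[(i)] $V''>0$, $b'<0$ and $A+\Theta(b)=0$ on $(0,1]$;
\item[(ii)] $\Theta=0$ on $[b(z_0),\infty)$, and $\Theta'=1/n$ near $0$;
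\item[(iii)] $a:=\Theta'(b)$ satisfies $0<a\le1/2$ and $a\rho^2\le z^2/7$ on $(z_0,1]$.
\end{enumerate}
\end{lem}

\begin{proof}
We prescribe $\gamma=zV''/V'$. When $V'>0$, the inequality $V'''\le0$ is equivalent to $z\gamma'\le\gamma-\gamma^2$. Consider the solution of $\rho^2V''-nzV'+qnV=0$ which is regular and positive at $z=1$. At that point it has $\gamma=pn/(n+2)$ and $V'''=\frac{qn-2n-2}{n+4}V''<0$.

Choose a smooth $\gamma$ which agrees with that of this solution near $1$, equals $p$ on $(0,z_0]$, and satisfies
\[
p/2<\gamma<p,\qquad z\gamma'\le\gamma-\gamma^2,\qquad\rho^2(p-\gamma)\le pz^2/7\qquad\text{on }(z_0,1].
\]
This is possible because the middle inequality holds wherever $\gamma'\le0$. The function $\gamma$ determines $V$, and
\[
A'=(p-\gamma)V',\qquad-b'=2zV''-\rho^2V'''\ge2\gamma V' .
\]
Define $\Theta$ by $\Theta(b)=-A$, extended by zero. Then $a=-A'/b'\le(p-\gamma)/p$, and the lemma follows.
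\end{proof}

Put $\FF_0(\lambda)=\operatorname{av}\check\lambda+\Theta(\beta)$. It is smooth where $\lambda_{(n)}$ is simple, and it equals $\bar\lambda$ plus a constant where $\beta$ is small. The function $V$ solves $\FF_0(\nabla^2V+qVg)=0$ for $z\ne0$. The linearized operator is
\[
\LF\Psi=a\rho^2\Psi_{zz}-z\Psi_z+q\Psi+\frac{1-a}{m\rho^2}\Delta_x\Psi .
\]
It is smooth and elliptic on $\{z>z_0\}$, including the pole. There $\LF z^3=6a\rho^2z-(3-q)z^3<0$. Hence, on every cap $\{z\ge z'\}$ with $z'>z_0$, the operator $\LF$ satisfies the maximum principle and its Dirichlet problem is uniquely solvable.

\begin{lem}\label{cap}
Every polynomial in $s$ is the value at $z=z_0$ of a smooth invariant solution of $\LF\Psi=0$ on $\{z>z_0\}$. This solution is a finite sum of terms $y(z)Y(s)$ in which $y$ is $C^1$ up to $z_0$. The same holds on $\{z<-z_0\}$.
\end{lem}

\begin{proof}
It suffices to treat an invariant spherical harmonic $Y$, with $\Delta_xY=-m\nu Y$. Near the pole $\LF=\Delta/n+q$. So there is a solution $y(z)Y$ which is smooth at the pole, and the ordinary differential equation continues it to $z>z_0$. By the maximum principle we may assume $y>0$ on $(z_0,1)$, and $y/z^3$ is nonincreasing. Thus $\omega=y'/y$ satisfies $\omega\le3/z$ and
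\[
a\rho^2(\omega'+\omega^2)=z\omega-q+(1-a)\nu/\rho^2 .
\]
Let $\omega_0$ be the zero of the right side at $z=z_0$, and let $\delta>0$. For $z$ near $z_0$ we have $\omega'\ge c/a$ where $\omega\ge\omega_0+\delta$, and $\omega'\le-c/a$ where $\omega\le\omega_0-\delta$. Since $\int_{z_0}dz/a=\infty$, it follows that $\omega\to\omega_0$ as $z\downarrow z_0$. So $y$ is $C^1$ up to $z_0$, and $y(z_0)>0$.
\end{proof}

\subsection{Proof of Proposition \ref{even}}

Write $E=\bar\mu+N$. We choose small positive parameters in the order $z_0$, $z_1-z_0$, $\ell$, $\ep$, $\sigma$. Put $\zeta_0=V'(z_0)=qz_0^p\ge z_0$. Constants $C$ depend only on $q$ and the data of Lemma \ref{psi}. For a function $h(s,\zeta)$, we write $h=O_1(\zeta_0^2)$ if $|h|+\zeta_0|Dh|\le C\zeta_0^2$.

By Lemma \ref{psi}, for $|\zeta|\le2\zeta_0$,
\begin{equation}\label{base}
\begin{aligned}
E(\nabla_x^2\phi-\zeta\nabla_x^2\psi)+q\phi-\zeta\psi&=O_1(\zeta_0^2),\\
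\Pi(\nabla_x^2\phi-\zeta\nabla_x^2\psi)&=(s,\zeta)+O_1(\zeta_0^2).
\end{aligned}
\end{equation}
Once $z_0$ is fixed, we replace $\phi$ and $\psi$ by polynomials in $s$ which are so close to them in $C^3$ that \eqref{base} still holds.

\emph{Step 1: the valley.} If $p=1$, put $V_\ep=V$. If $p<1$, fix a smooth even function $\tilde V$ with $\tilde V''>0$ and $\tilde V=|t|^q$ for $|t|\ge1$. With $\tau=\ep^{1/p}$, put $V_\ep(t)=\tau^q\tilde V(t/\tau)$ for $|t|\le\tau$, and $V_\ep=V$ elsewhere. Define
\[
t=z-\ep\psi,\qquad v^{\rm in}=V_\ep(t)+\ep\phi,\qquad\zeta=V_\ep'(t).
\]
Take $z_1\in(z_0,2z_0)$ close to $z_0$. Then $(s,\zeta)$ are coordinates on the orbit space of the band $|t|\le z_1$, with $|\zeta|\le2\zeta_0$ and $dt/d\zeta\le C$. Since $\nabla^2z=-zg$,
\begin{gather*}
\nabla^2v^{\rm in}+qv^{\rm in}g=A_\ep g+\ep\big(\varkappa^{-1}dt\otimes dt+S\big),\\
A_\ep=qV_\ep-tV_\ep',\qquad\varkappa=\ep/V_\ep'',\qquad S=\nabla^2\phi+q\phi g-\zeta(\nabla^2\psi+\psi g).
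\end{gather*}
If $p<1$ and $|t|\le z_0$, then
\[
\Big|\frac{d\varkappa}{d\zeta}\Big|\le C\ep\max(\tau,|t|)^{1-2p}\le C(\tau^{1-p}+\ep),\qquad|A_\ep|+\Big|\frac{dA_\ep}{d\zeta}\Big|\le C\tau=o(\ep).
\]
If $p=1$ these quantities vanish there. In both cases $\varkappa\to0$ in $C^1$ on the band, as a function of $\zeta$.

The eigenvalues $\lambda$ of $\nabla^2v^{\rm in}+qv^{\rm in}g$ satisfy $\check\lambda=A_\ep+\ep\mu$, where $\mu$ consists of the $m$ bounded roots $\xi$ of
\[
\varkappa\det(S-\xi g)+|dt|^2\det\big((S-\xi g)|_{\ker dt}\big)=0 .
\]
The remaining root is simple and tends to $+\infty$ as $\varkappa\to0$. So the symmetric functions of $\mu$ are smooth in $(s,t,\zeta,\ep,\varkappa)$, regarded as independent variables, up to $\varkappa=0$. At $\ep=\varkappa=0$, the vector $\mu$ consists of the eigenvalues of
\[
(1-t^2)^{-1}(\nabla_x^2\phi-\zeta\nabla_x^2\psi)+q\phi-\zeta\psi .
\]
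Since $t^2=O_1(\zeta_0^2)$, \eqref{base} gives, for small $\ep$,
\begin{equation}\label{band}
E(\mu)=O_1(\zeta_0^2),\qquad\Pi(\check\lambda/\ep)=(s,\zeta)+O_1(\zeta_0^2).
\end{equation}

For $|t|\le z_0/2$ we have $\beta>b(z_0)$, so $\Theta(\beta)=0$. For $|t|\ge z_0/2$ we have $\beta=b(t)+O(\ep)$ smoothly, so $(A_\ep+\Theta(\beta))/\ep$ converges smoothly to $a(t)$ times a smooth function. As $a$ is smooth and vanishes for $|t|\le z_0$, this limit is $O_1(\zeta_0^2)$ if $z_1$ is close enough to $z_0$. We also require $a\le\zeta_0$ on $[z_0,z_1]$. Thus, for small $\ep$ and then small $\sigma>0$,
\begin{equation}\label{R0}
R^0:=\ep^{-1}\FF_0(\lambda)+N(\check\lambda/\ep)+\sigma\beta=O_1(\zeta_0^2)\quad\text{on the band.}
\end{equation}
By \eqref{band}, $\Pi(\check\lambda/\ep)$ is an embedding of the coordinate rectangle which is $C^1$ close to the inclusion. Hence
\[
R^0=H^0\big(\Pi(\check\lambda/\ep)\big)
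\]
for a bounded smooth function $H^0$ on $\R^2$ with $|H^0|+|DH^0|\le C\zeta_0$.

\emph{Step 2: attaching the caps.} We describe the side $z>0$; the other side is treated in the same way. For $z\ge z_0$ we have, smoothly,
\[
v^{\rm in}=V+\ep\Psi^{\rm in}+O(\ep^2),\qquad\Psi^{\rm in}=\phi-V'(z)\psi .
\]
Let $\Psi^{\rm out}$ be the solution from Lemma \ref{cap} which equals $\Psi^{\rm in}$ at $z_0$. Take $\ell$ with $z_0+3\ell<z_1$. Choose $\ell'\in(0,\ell)$ and a logarithmic cutoff $\chi(z)$, equal to $1$ for $z\le z_0+\ell'$ and to $0$ for $z\ge z_0+\ell$, such that
\[
(z-z_0)|\chi'|+(z-z_0)^2|\chi''|\le\ell .
\]
Put $\Psi=\chi\Psi^{\rm in}+(1-\chi)\Psi^{\rm out}$. Both $a$ and $\Psi^{\rm in}-\Psi^{\rm out}$ are $O(z-z_0)$, and $\partial_z(\Psi^{\rm in}-\Psi^{\rm out})$ is bounded. Therefore
\begin{equation}\label{comm}
\Psi=\Psi^{\rm in}+O(\ell),\qquad\LF\Psi=\chi\LF\Psi^{\rm in}+O(\ell)\qquad\text{for }z_0<z\le z_0+3\ell,
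\end{equation}
and the same holds for all $s$-derivatives.

By the implicit function theorem, $\FF_0(\nabla^2v+qvg)=0$ has a smooth invariant solution $v^{\rm out}=V+\ep\Psi^{\rm out}+O(\ep^2)$ on $\{z\ge z_0+\ell\}$. Define
\[
v=\chi v^{\rm in}+(1-\chi)(V+\ep\Psi^{\rm out})\quad\text{for }z\le z_0+\ell,\qquad v=v^{\rm out}\quad\text{for }z\ge z_0+2\ell,
\]
and interpolate with a cutoff in between. Doing this on both sides defines a smooth invariant function $v$ on $\Sp^n$. From now on, $\lambda$ denotes the eigenvalues of $\nabla^2v+qvg$.

Let $\chi_1(\beta)$ be the cutoff with $\chi_1(b(z))=\chi(z)$. For $z\ge z_0+\ell'/4$ put
\[
R^1=\ep^{-1}\FF_0(\lambda)+\chi_1(\beta)N(\check\lambda/\ep).
\]
For small $\ep$ it vanishes on $\{z\ge z_0+2\ell\}$. On the layer $z_0+\ell'/4\le z\le z_0+3\ell$ we have, smoothly as $\ep\to0$,
\[
\beta\to b(z),\qquad\Pi(\check\lambda/\ep)\to\Pi(\rho^{-2}\nabla_x^2\Psi),\qquad R^1\to\LF\Psi+\chi N(\rho^{-2}\nabla_x^2\Psi).
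\]
By \eqref{comm}, the last limit differs by $O(\ell)$ from $\chi$ times the limit of $R^0-\sigma\beta$. So \eqref{band} and \eqref{R0} give, for small $\ell$ and then small $\ep$,
\[
|R^1|+|\partial_sR^1|\le C\zeta_0^2,\qquad\partial_s\hat s\ge\tfrac12,\qquad\hat\zeta\ge\zeta_0/2
\]
on the layer, where $\hat s$ and $\hat\zeta$ are evaluated at $\check\lambda/\ep$. For the bound on $\partial_sR^1$, note that the $s$-derivatives of the errors in \eqref{base}--\eqref{R0} are also $O(\zeta_0^2)$. Indeed, each error is either $\zeta^2$ or $t^2$ times a function with bounded $s$-derivative, or can be made arbitrarily small in $C^1$.

Since $b'<0$, the pair $(\hat s,\beta)$ is a system of coordinates on the orbit space of the layer. Hence $R^1=H^+(\hat s,\beta)$ for a smooth function $H^+$, which we extend to all $\hat s\in\R$. It vanishes for $\beta\le b(z_0+3\ell)$, it satisfies $|H^+|+|\partial_{\hat s}H^+|\le C\zeta_0^2$, and $\partial_\beta H^+$ is bounded independently of $\ep$.

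The other side gives $H^-$, and there $\hat\zeta\le-\zeta_0/2$. We join $H^+$ and $H^-$ by a cutoff in $\hat\zeta/\zeta_0$. This gives a function $H^1(\Pi,\beta)$ with $|D_\Pi H^1|\le C\zeta_0$, such that $R^1=H^1(\Pi(\check\lambda/\ep),\beta)$ on both sides.

\emph{Step 3: the operator.} Let $\chi_0(\beta)$ be a cutoff equal to $1$ for $\beta\ge b(z_0+\ell'/2)$ and to $0$ for $\beta\le b(z_0+3\ell'/4)$. Define
\begin{gather*}
\mathcal M(\mu,\beta)=\chi_0\big[N(\mu)+\sigma\beta-H^0(\Pi(\mu))\big]+(1-\chi_0)\big[\chi_1N(\mu)-H^1(\Pi(\mu),\beta)\big],\\
\FF(\lambda)=\FF_0(\lambda)+\ep\,\mathcal M(\check\lambda/\ep,\beta(\lambda)).
\end{gather*}
Let $\ep$ be small. At points of $\Sp^n$ where $\chi_0\ne0$ we have $|z|<z_0+\ell'$, so Step 1 applies. Where $\chi_0\ne1$ we have $|z|>z_0+\ell'/4$, so Step 2 applies. Hence $\FF(\nabla^2v+qvg)=0$ on $\Sp^n$.

The function $\FF$ is symmetric and Lipschitz, and it commutes with adding constants. Its derivative in the largest entry is $\Theta'+\ep\,\partial_\beta\mathcal M$. We distinguish three ranges of $\beta$.
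\begin{itemize}
\item For $\beta\ge b(z_0+\ell'/2)$, this derivative equals $\Theta'+\ep\sigma\ge\ep\sigma$.
\item For $\beta\le b(z_0+3\ell)$, we have $\mathcal M=0$, and $\Theta'$ has a positive lower bound.
\item In between, $\Theta'$ has a positive lower bound and $\partial_\beta\mathcal M$ is bounded, both independently of $\ep$.
\end{itemize}
So this derivative has a positive lower bound for small $\ep$. The derivative in any other entry is
\[
\frac1m+\partial_{\mu_i}\mathcal M-\frac1m\big(\Theta'+\ep\,\partial_\beta\mathcal M\big).
\]
For $\beta\le b(z_0+3\ell)$ it is at least $1/(2m)$. Elsewhere it differs by at most $C\zeta_0$ from a convex combination of $\partial_iE$ and $1/m$. So it has a positive lower bound if $z_0$ is small. Thus $\FF$ is an operator.

At each point of $\Sp^n$, either $\lambda_{(n)}$ is simple or $\FF-\bar\lambda$ is constant near $\lambda$. So $\FF$ is smooth near the values of $\nabla^2v$. By Lemma \ref{glue}(ii), $v$ solves \eqref{hess} for a regular operator.

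Finally, let $U=\{|t|<z_0/2\}$, on which $\beta>0$. By \eqref{band}, a smooth invariant function with compact support in $U$ equals $\chi_0(\beta)H(\Pi(\check\lambda/\ep))$ on $\Sp^n$, for some smooth $H$. After multiplication by a cutoff supported where $\lambda_{(n)}$ is simple, this is a smooth shape function of $\nabla^2v$. So $v$ is a flexible solution. This proves Proposition \ref{even}, and with it Theorem \ref{main}. \qed

\end{document}
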